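\documentclass[abstract=on, 11pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}

\title{Integrating $3$-spherical Moufang foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
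We give a short proof of Bischof's theorem that an irreducible $3$-spherical Moufang foundation with at least $6$ chambers in each panel is integrable as soon as its irreducible residues of rank $3$ are. The twin building is obtained from a permutation action which is assembled from coset spaces, so that no defining relations have to be checked.
\end{abstract}

\section{Introduction}

A thick spherical building is determined by the rank $2$ residues through one of its chambers \cite{Ti74}. M\"uhlherr and Ronan \cite{MR95} extended this to $2$-spherical twin buildings, under a mild connectivity assumption. What remains of the classification is therefore an existence problem. The candidates for the local structure are the \textit{Moufang foundations} (cf.\ \cite{RT87, Ti92}), and one has to decide which of them are \textit{integrable}, that is, occur in a twin building.

Tits conjectured that integrability can be tested in rank $3$; see \cite[Conjecture 2]{Ti92} and, for the later corrected form, the introduction of \cite{Bi23}. The locally finite case was treated, up to some exceptions, in \cite{Mu99}. In the $3$-spherical case Bischof proved the following result \cite[Theorem A]{Bi23}, for which we give a new proof (cf.\ Corollary \ref{cor:main}).

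\medskip
\noindent
\textbf{Theorem A:} Suppose that $(W,S)$ is irreducible, $3$-spherical and of rank at least $3$, and that $\F$ is a Moufang foundation of type $(W,S)$ all of whose panels have at least $6$ chambers. Then $\F$ is integrable if and only if all its irreducible residues of rank $3$ are integrable.

\medskip
Assume that these residues are integrable. They provide groups $G_I$ for $I \subseteq S$ with $1 \leq |I| \leq 2$, and we let $G$ be the direct limit of these groups. Theorem A follows from the next statement (cf.\ Theorems \ref{thm:BN} and \ref{thm:foundation}).

\medskip
\noindent
\textbf{Theorem B:} The group $G$ has a twin BN-pair with Weyl group $W$, and $\F$ is the foundation of the associated twin building.

\medskip
As in \cite{Bi23}, the main task is to find an action which shows that $G$ does not collapse. The proof in loc.\ cit.\ constructs a building from a Ronan--Tits blueprint, defines the action by recursive formulas on sequences, and checks the relations of a presentation case by case. It also has to define root groups for all roots of $W$ and to prove the commutator relations for nested roots. None of these steps is needed here, and neither is the extension theorem of \cite{MR95}. Our argument has three parts.
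\begin{enumerate}[label=(\arabic*)]
\item We let $U$ be the direct limit of the local unipotent groups. It splits as $V_I \rtimes U_I^+$, and a universal property shows that $G_I$ acts on $V_I$. This yields groups $P_I = V_I \rtimes G_I$ containing $U$.
\item One induction on $\ell(w)$ produces subgroups $A_w \leq U$ such that, for each $I$, the set $\C = \bigsqcup_{w \in W} U/A_w$ is a disjoint union of coset spaces of $P_I$. Hence $G$ acts on $\C$.
\item The axioms of a twin BN-pair follow from this action in a few lines.
\end{enumerate}

\medskip
\noindent
\textbf{Remarks:}

\smallskip
\noindent $1.$ Apart from the standard theory of spherical Moufang buildings and of twin BN-pairs, we use one published result. It says that in a spherical building of rank $3$ the chambers opposite a given one form a simply connected chamber system (Theorem \ref{thm:opp}). The proof in \cite{Bi23} depends on the same result, and this is where the number $6$ comes from. No statement proved in \cite{Bi23} is used.

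\smallskip
\noindent $2.$ Several ideas are taken from earlier work. Our definition of $U$ is suggested by the theorem of Tits \cite{Ti86} and of Devillers and M\"uhlherr \cite{DM07}, which describes the unipotent group of an existing building as an amalgam. The description of one half of a twin building by cosets $U_+/U_w$ goes back to Tits \cite{Ti86, Ti87}, see also \cite[Chapter 8]{AB08}. The closest construction is Bischof's in \cite{Bi24}, for root groups of order $2$. There, too, rank $1$ parabolic groups are defined as semidirect products and made to act on such cosets, but the groups $U_w$ are part of the input and the braid relations are verified directly. The points specific to our proof are Proposition \ref{prop:levi} and the construction of the $A_w$ as stabilisers in Proposition \ref{prop:Aw}. Part (3) follows the usual pattern of \cite{Ti92}.

\section{Preliminaries}

\subsection*{Coxeter systems and buildings}

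We follow the terminology of \cite{AB08}. Buildings are sets of chambers with a Weyl distance, and isomorphisms preserve types. We write $R_J(c)$ for the $J$-residue of a chamber $c$, and $\P_s(c)$ for its $s$-panel.

Let $(W,S)$ be a Coxeter system with length function $\ell$, let $m_{st}$ be the order of $st$, and let $E(S)$ be the set of pairs $\{s,t\}$ with $m_{st} > 2$. For $J \subseteq S$ we put $W_J := \langle J \rangle$. The system is \textit{$3$-spherical} if $W_J$ is finite whenever $|J| \leq 3$. An element $w$ is \textit{$J$-minimal} if $\ell(sw) > \ell(w)$ for all $s \in J$. Each element of $W$ is uniquely a product $vw$ with $v \in W_J$ and $w$ $J$-minimal, and then $\ell(vw) = \ell(v) + \ell(w)$. We denote by $\Phi^J = \Phi^J_+ \sqcup \Phi^J_-$ the set of roots of $W_J$ and by $\alpha_s$ the simple roots. For $I \subseteq J$ we regard $\Phi^I$ as a subset of $\Phi^J$. In indices we write $s$ for $\{s\}$, and $\epsilon$ always denotes a sign.

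\subsection*{Foundations}

A \textit{foundation} $\F$ of type $(W,S)$ consists of a building $\Delta_J$ of type $J$ with a base chamber for each $J \in E(S)$, and of glueings. These are bijections between the $s$-panels of the base chambers of the various $\Delta_J$ with $s \in J$; they preserve base chambers and satisfy the cocycle condition. We use them to identify all these $s$-panels with one set $\P_s$, and we call every base chamber $c$. An \textit{isomorphism} of foundations is a family of isomorphisms of the $\Delta_J$ which preserve base chambers and agree on the sets $\P_s$. For $K \subseteq S$, the \textit{residue} $\F_K$ is obtained by keeping only the $\Delta_J$ with $J \subseteq K$.

The root groups of a Moufang polygon induce a Moufang set on each of its panels. The foundation $\F$ is \textit{Moufang} if every $\Delta_J$ is a Moufang polygon and the Moufang set induced on $\P_s$ does not depend on $J$. A chamber $c$ of a twin building $\Delta$ gives a foundation $\F(\Delta,c)$, formed by the residues $R_J(c)$ with $J \in E(S)$. The foundations isomorphic to one of this form are called \textit{integrable}.

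\subsection*{Spherical RGD-systems}

Let $W_J$ be finite. In this paper an \textit{RGD-system of type $J$} is a group $G_J$ together with non-trivial subgroups $(U_\alpha)_{\alpha \in \Phi^J}$ which generate it and satisfy the axioms below. We put $U_{\pm s} := U_{\pm\alpha_s}$ and $U_J^\epsilon := \langle U_\alpha \mid \alpha \in \Phi^J_\epsilon \rangle$.
\begin{enumerate}[label=(RGD\arabic*), leftmargin=*]
\item If $\alpha \neq \pm\beta$, then $[U_\alpha, U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma$ in the open interval $(\alpha,\beta)$.
\item For $s \in J$ and $1 \neq u \in U_s$ there is an element $m(u) = u'uu''$ with $u',u'' \in U_{-s}$ such that $m(u) U_\beta m(u)^{-1} = U_{s\beta}$ for all $\beta$.
\item $U_{-s} \not\leq U_J^+$ for $s \in J$.
\end{enumerate}
Let $H_J$ be the intersection of the normalisers of the $U_\alpha$, let $B_J^\epsilon := H_J U_J^\epsilon$, and let $N_J$ be generated by $H_J$ and the $m(u)$. For $I \subseteq J$ we put
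\[ V^\epsilon_{J,I} := \langle U_\alpha \mid \alpha \in \Phi^J_\epsilon \setminus \Phi^I \rangle, \qquad V_{J,I} := V^+_{J,I}. \]
The first four of the following facts belong to the basic theory (cf.\ \cite[Chapters 7 and 8]{AB08} and \cite[Chapter 6]{Ro89}). The last one is \cite[Lemma 3.3]{Ca07}.
\begin{enumerate}[label=(S\arabic*), leftmargin=*]
\item We have $N_J/H_J \cong W_J$, and $(B_J^\epsilon, N_J)$ is a BN-pair. The group $G_J$ is the disjoint union of the sets $U_J^+ v B_J^-$ with $v \in W_J$, and $U_J^+ \cap B_J^- = 1$.
\item In the \textit{building} $G_J/B_J^+$ of the system, $B_J^+$ and $B_J^-$ are the stabilisers of two opposite chambers $c_+$ and $c_-$. The group $U_J^\epsilon$ is simply transitive on the chambers opposite $c_\epsilon$, and so on the apartments containing $c_\epsilon$.
\item For $I \subseteq J$ the $U_\alpha$ with $\alpha \in \Phi^I$ form an RGD-system with building $R_I(c_+)$. They normalise $V^\epsilon_{J,I}$, we have $U_J^\epsilon = V^\epsilon_{J,I} \rtimes U_I^\epsilon$, and $V_{J,I}$ acts trivially on $R_I(c_+)$.
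\item For $v \in W_J$ we have $U_J^+ \cap vB_J^-v^{-1} = \langle U_\alpha \mid \alpha \in \Phi^J_+ \cap v\Phi^J_- \rangle$. If $s \in J$ and $\ell(sv) > \ell(v)$, then this group lies in $V_{J,s}$, and $v^{-1}U_{\epsilon s}v \leq U_J^\epsilon$.
\item $H_J$ is generated by the products $m(u_1)m(u_2)$ with $u_1,u_2 \in U_s \setminus \{1\}$ and $s \in J$.
\end{enumerate}
The root groups of an irreducible spherical Moufang building with respect to an apartment form an RGD-system, whose building is the given one. The same holds for two root groups of a Moufang set, and hence for direct products of such buildings. By a theorem of Tits, thick irreducible spherical buildings of rank $3$ are Moufang (cf.\ \cite[Chapter 7]{AB08}).

\subsection*{Twin BN-pairs}

Let $B_+, B_-, N$ be subgroups of a group $G$ such that $H := B_+ \cap N = B_- \cap N$ is normal in $N$ and $N/H \cong W$. They form a \textit{twin BN-pair} if the following hold for all $\epsilon$, $s \in S$ and $w \in W$:
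\begin{enumerate}[label=(TBN\arabic*), leftmargin=*, start=0]
\item $G = \langle B_\epsilon, N \rangle$, $\ sB_\epsilon w \subseteq B_\epsilon sw B_\epsilon \cup B_\epsilon w B_\epsilon$ and $sB_\epsilon s^{-1} \not\leq B_\epsilon$.
\item If $\ell(sw) < \ell(w)$, then $B_\epsilon s B_\epsilon w B_{-\epsilon} = B_\epsilon sw B_{-\epsilon}$.
\item $B_+ s \cap B_- = \emptyset$.
\end{enumerate}
In this case $G/B_+$ and $G/B_-$ are the halves of a thick twin building of type $(W,S)$. The Weyl distance from $gB_\epsilon$ to $hB_\epsilon$ is the element $w$ with $g^{-1}h \in B_\epsilon w B_\epsilon$ (cf.\ \cite[Definition 6.78 and Theorem 6.87]{AB08}).

\subsection*{Chambers opposite a given chamber}

The next theorem is due to Tits \cite{Ti86} for type $A_3$, and to Abramenko \cite{Ab96} and Horn, Nessler and Van Maldeghem \cite{HNVM16} for type $C_3$; see also \cite[Section 9]{DMVM12}. There are no thick buildings of type $H_3$.

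\begin{theorem}\label{thm:opp}
In an irreducible spherical building of rank $3$ with at least $6$ chambers in each panel, the chambers opposite a given chamber form a connected and simply $2$-connected chamber system.
\end{theorem}

We apply it through \textit{Tits' lemma} \cite[Corollaire 1]{Ti86}. Suppose that a group acts simply transitively on a connected and simply $2$-connected chamber system, and let $Y_i$ be the stabilisers of the panels of one chamber. The lemma states that the group is generated by the $Y_i$ and is the direct limit of its subgroups $Y_i$ and $\langle Y_i, Y_j \rangle$.

\section{The local groups of a foundation}

\begin{convention}\label{conv}
From now on $\F$ is as in Theorem A, and $\F_K$ is assumed to be integrable for every irreducible $K \subseteq S$ with $|K| = 3$. We let $\J$ be the set of non-empty subsets of $S$ with at most three elements.
\end{convention}

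\subsection*{Buildings and apartments}

We attach to each $J \in \J$ a spherical building $\Delta_J$ with base chamber $c$. We put $\Delta_s := \P_s$, and for $J \in E(S)$ the building is given. If $K$ is irreducible of rank $3$, we choose a twin building with foundation $\F_K$ and let $\Delta_K$ be the half containing the base chamber. If $J$ is reducible, $\Delta_J$ is the direct product of the buildings attached to its components. A residue of type $A_1 \times A_1$ is the direct product of its two panels through any of its chambers. Thus for all $I \subseteq J$ we can identify $\Delta_I$ with the residue $R_I(c)$ of $\Delta_J$, compatibly with chains of inclusions.

\begin{lemma}\label{lem:thick}
Every panel of $\Delta_J$ has at least $6$ chambers. In particular, $\Delta_J$ is Moufang if $J$ is irreducible of rank $3$.
\end{lemma}
\begin{proof}
Let $x,y,x'$ be distinct chambers of a panel. In an apartment containing $x$ and $x'$, let $z$ be opposite $x$. Then $z$ projects to $x'$, so it is opposite $y$ as well. As opposite panels have the same cardinality, $|\P_t(x)| = |\P_t(y)|$ for all $t \in J$. The claim holds for the panels of $c$, and hence for all panels by induction along galleries.
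\end{proof}

\begin{lemma}\label{lem:apartments}
There are apartments $\Sigma_J$ of $\Delta_J$ containing $c$ such that $\Sigma_J \cap \Delta_I = \Sigma_I$ for all $I \subseteq J$ in $\J$.
\end{lemma}
\begin{proof}
Choose $\Sigma_s = \{c,d_s\}$ arbitrarily, and let $\Sigma_{\{s,t\}}$ be an apartment containing the minimal gallery $(d_s,c,d_t)$. For reducible sets of rank $3$ take products.

Let $K$ be irreducible of rank $3$. We start with any apartment $\Sigma \ni c$ of $\Delta_K$ and adjust it for the three $2$-subsets $J$ of $K$ in turn, always using root groups with respect to the current apartment. By (S2) and (S3), some $u \in U_J^+$ maps $\Sigma \cap \Delta_J$ onto $\Sigma_J$, and we replace $\Sigma$ by $u\Sigma$. Suppose that $I$ was treated before $J$, and let $I \cap J = \{s\}$. Then $u$ fixes $d_s$, so $u \in V_{J,s} \leq V_{K,I}$. Hence $u$ acts trivially on $\Delta_I$, and the equation $\Sigma \cap \Delta_I = \Sigma_I$ is preserved.
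\end{proof}

Let $U_\alpha^J \leq \Aut(\Delta_J)$, for $\alpha \in \Phi^J$, be the root groups with respect to $\Sigma_J$. For $J = \{s\}$ these are the root groups of the Moufang set $\P_s$ which fix $c$ and $d_s$, and for reducible $J$ they are those of the factors. For $I \subseteq J$ and $\alpha \in \Phi^I$, restriction to $\Delta_I$ is an isomorphism
\begin{equation}\label{eq:res}
U_\alpha^J \longrightarrow U_\alpha^I .
\end{equation}
Indeed, for $I \in E(S)$ this is the usual description of the root groups of a residue. For $I = \{s\}$ it follows from the definition of the Moufang set $\P_s$, by passing through an edge of $J$ containing $s$ if there is one. For $I = \{r,t\}$ with $m_{rt} = 2$ it then follows because $U^J_{\pm\alpha_r}$ acts trivially on the factor $\P_t$ of $\Delta_I$.

\subsection*{The groups $G_J$}

\begin{proposition}\label{prop:local}
There are RGD-systems $G_J$ of type $J$, for $J \in \J$, and homomorphisms $G_I \to G_J$ for $I \subseteq J$, compatible with composition, such that the following hold:
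\begin{enumerate}[label=(\alph*)]
\item $G_J$ acts on $\Delta_J$, and $gB_J^+ \mapsto gc$ identifies the building of $G_J$ with $\Delta_J$. The inclusion $\Delta_I \subseteq \Delta_J$ is $G_I$-equivariant.
\item The map $G_I \to G_J$ sends $U_\alpha$ onto $U_\alpha$ for $\alpha \in \Phi^I$. It is injective on $U_I^\epsilon$, respects the elements $m(u)$, and sends $H_I$ into $H_J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider $\prod_K \Aut(\Delta_K)$, where $K$ runs over the $3$-subsets of $S$ containing $J$. For $\alpha \in \Phi^J$ let $U_\alpha$ consist of those tuples in $\prod_K U_\alpha^K$ whose entries have the same restriction to $\Delta_J$. By \eqref{eq:res} it is a copy of $U_\alpha^J$. Let $G_J$ be the group generated by the $U_\alpha$. It acts on $\Delta_J$, and (RGD3) holds since $U_{-s}$ moves $c$.

By (S2) and (S3), the group $\langle U_\gamma^K \mid \gamma \in v\Phi^J_+ \rangle$ acts faithfully on $\Delta_J$ for each $v \in W_J$. Hence each commutator relation of $\Delta_J$ holds in every coordinate, which gives (RGD1). The elements $u',u''$ in (RGD2) are determined by the condition that $u'uu''$ interchanges $c$ and $d_s$. They are therefore the same in every coordinate, which gives (RGD2). The Bruhat decomposition shows that $B_J^+$ is the stabiliser of $c$ and that $gB_J^+ \mapsto gc$ preserves the Weyl distance. This map is onto because $G_J$ is transitive on $\Delta_J$.

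We define $G_I \to G_J$ by forgetting coordinates. It respects the root groups, the elements $m(u)$ and the action on $\Delta_I$. It is injective on $U_I^\epsilon$ because this group acts faithfully on $\Delta_I$, and it sends $H_I$ into $H_J$ by (S5).
\end{proof}

We regard $U_I^\epsilon$ as a subgroup of $U_J^\epsilon$ for $I \subseteq J$. For each $s \in S$ we fix $1 \neq e_s \in U_s$ and put $n_s := m(e_s)$. We do not need $G_I \to G_J$ to be injective; when it causes no confusion, we use the same symbol for an element or a subgroup and for its image.

\begin{lemma}\label{lem:amalgam}
\begin{enumerate}[label=(\alph*)]
\item For $J \in \J$ we have $U_J^\epsilon = \langle U_{\epsilon s} \mid s \in J \rangle$.
\item If $|K| = 3$, then $U_K^+$ is the direct limit of the groups $U_J^+$ with $J \subsetneq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be irreducible of rank $3$. The group $U_K^\epsilon$ is simply transitive on the chambers opposite $c_\epsilon$, and the stabilisers in $U_K^\epsilon$ of the panels of $c_{-\epsilon}$ are the $U_{\epsilon s}$. Lemma \ref{lem:thick}, Theorem \ref{thm:opp} and Tits' lemma give (a) for $K$. Factoring out $V^\epsilon_{K,J}$ gives (a) for all $J \subseteq K$, and then Tits' lemma gives (b) for $K$.

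Every irreducible $J \in \J$ lies in such a set $K$. For reducible $J$, the group $U_J^\epsilon$ is the direct product of the groups belonging to the components, so (a) holds in general. Finally, let $K = \{r,s,t\}$ with $m_{rs} = m_{rt} = 2$. In the direct limit, $U_r$ commutes with $\langle U_s, U_t \rangle = U^+_{\{s,t\}}$. So the direct limit is $U_r \times U^+_{\{s,t\}} = U_K^+$.
\end{proof}

\section{An action of the direct limit}

Let $G$ be the direct limit of the groups $G_I$ with $I \in \J$ and $|I| \leq 2$. In this section we construct a set on which $G$ acts.

\subsection*{The groups $U$ and $P_I$}

Let $U$ be the direct limit of the groups $U_J^+$ with $J \in \J$. By Lemma \ref{lem:amalgam} it is generated by the $U_s$, and it is also the direct limit of the $U_J^+$ with $|J| \leq 2$.

Let $I \in \J$. By (S3) there are homomorphisms $U_J^+ \to U^+_{I \cap J} \leq U_I^+$, where $U_\emptyset^+ = 1$, which are the identity on $U_s$ for $s \in I \cap J$ and trivial on $U_s$ for $s \in J \setminus I$. They are compatible by Lemma \ref{lem:amalgam}(a), and so define a retraction $\pi_I : U \to U_I^+$. Thus $U_I^+$ embeds in $U$, and
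\[ U = V_I \rtimes U_I^+, \qquad \text{where } V_I := \ker \pi_I . \]
The group $V_I$ is generated by the $V_{J,I}$ with $I \subseteq J \in \J$. Indeed, these generate a subgroup of $V_I$ which is normalised by $U_I^+$ and contains $U_r$ for all $r \notin I$. For $s \in I$ we have $V_s = V_I V_{I,s}$.

\begin{proposition}\label{prop:levi}
Let $1 \leq |I| \leq 2$. There is an action of $G_I$ on $V_I$ by automorphisms which, on each $V_{J,I}$ with $I \subseteq J \in \J$, is given by conjugation in $G_J$.
\end{proposition}
\begin{proof}
First let $I = \{s\}$, and let $\tilde V$ be the direct limit of the groups $V_{J,s}$ with $s \in J \in \J$. The group $G_s$ acts compatibly on these groups, so it acts on $\tilde V$. There is an obvious homomorphism $\tilde V \rtimes U_s \to U$, which maps $\tilde V$ onto $V_s$. We construct its inverse. For $s \in J \in \J$ we have compatible homomorphisms
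\[ U_J^+ = V_{J,s} \rtimes U_s \longrightarrow \tilde V \rtimes U_s . \]
If $J$ is any set with $|J| \leq 2$, then $J \cup \{s\} \in \J$, and by restriction we obtain a homomorphism on $U_J^+$. These restrictions define a homomorphism $U \to \tilde V \rtimes U_s$. Both groups are generated by the images of the $U_t$ with $t \in S$, and both composites are the identity on these images. Hence $\tilde V \cong V_s$, and $G_s$ acts on $V_s$ as required.

Now let $I = \{s,t\}$. The action of $G_s$ on $V_s$ preserves each $V_{J,I} \leq V_{J,s}$, and therefore preserves $V_I$. The same is true for $G_t$. So the free product $G_s * G_t$ acts on $V_I$. On each of the generating subgroups $V_{J,I}$ it acts through $G_s * G_t \to G_I \to G_J$. As the first of these maps is surjective, we obtain the required action of $G_I$.
\end{proof}

For the rest of this section $I$ is a subset of $S$ with one or two elements. We put
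\[ P_I := V_I \rtimes G_I . \]
This group contains $U = V_I \rtimes U_I^+$, and we denote the projection $P_I \to G_I$ again by $\pi_I$. For $s \in I$, the identity of $U$ and the map $G_s \to G_I$ combine to a homomorphism $P_s \to P_I$. For this one needs that the action of $G_s$ on $V_s = V_I V_{I,s}$ is given by conjugation in $P_I$, and on both factors this holds by construction.

\subsection*{Coset spaces of $P_I$}

We call a subgroup $A \leq U$ \textit{$I$-admissible} if it is contained in $V_I$ and normalised by $B_I^-$.

\begin{lemma}\label{lem:admissible}
If $A$ is $s$-admissible for each $s \in I$, then $A$ is $I$-admissible.
\end{lemma}
\begin{proof}
By (S5) and Lemma \ref{lem:amalgam}(a), the group $B_I^-$ is generated by the $B_s^-$ with $s \in I$. So it normalises $A$, and hence also $\pi_I(A) \leq U_I^+$. As $\pi_I(A)$ fixes the chamber $c = c_+$ of $\Delta_I$, it fixes every chamber in $B_I^- c_+$, that is, every chamber opposite $c_-$. Let $a \in \pi_I(A)$. In an apartment containing $c_-$ and $ac_-$, let $z$ be opposite $c_-$. Then $z = az$ is also opposite $ac_-$. Hence $ac_- = c_-$ and $a \in U_I^+ \cap B_I^- = 1$.
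\end{proof}

If $A$ is $I$-admissible, then $AB_I^-$ is a subgroup of $P_I$. For $v \in W_I$ we define
\[ X_I(A) := P_I/AB_I^-, \qquad x_v := vAB_I^- \in X_I(A), \qquad v *_I A := \Stab_U(x_v). \]
For $I = \{s\}$ we abbreviate $s *_I A$ to $s * A$. Note that $H_I$ fixes each $x_v$, and that $n_s x_v = x_{sv}$ for $s \in I$.

\begin{lemma}\label{lem:cosets}
Let $A$ be $I$-admissible.
\begin{enumerate}[label=(\alph*)]
\item The points $x_v$ with $v \in W_I$ form a system of representatives for the $U$-orbits on $X_I(A)$, and $1 *_I A = A$.
\item Let $s \in I$ and $v \in W_I$ with $\ell(sv) > \ell(v)$, and put $A' := v *_I A$. Then $A'$ is $s$-admissible, and there is a $P_s$-equivariant injection $X_s(A') \to X_I(A)$ with $x_1 \mapsto x_v$ and $x_s \mapsto x_{sv}$. In particular,
\[ (sv) *_I A = s * (v *_I A). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $A \leq V_I \leq U$, the map $\pi_I$ identifies $U \backslash P_I / AB_I^-$ with $U_I^+ \backslash G_I / B_I^-$. Moreover, $U \cap AB_I^- = A\,(U_I^+ \cap B_I^-)$. So both claims follow from (S1).

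(b) By (S4) we have $\pi_I(A') \leq U_I^+ \cap vB_I^-v^{-1} \leq V_{I,s}$. Hence $A' \leq V_s$, so $A'$ is the stabiliser of $x_v$ in $V_s$. The group $B_s^-$ normalises $V_s$, and it fixes $x_v$ by (S4). Thus it normalises $A'$, and $A'$ is $s$-admissible.

We have $P_s = UB_s^- \cup Un_sB_s^-$. The elements of the second set map $x_v$ into $Ux_{sv}$, which does not contain $x_v$. So the stabiliser of $x_v$ in $P_s$ is $A'B_s^-$, and the orbit map is the required injection. Comparing the stabilisers of $x_s$ and $x_{sv}$ in $U$ gives the formula.
\end{proof}

\subsection*{The set $\C$}

\begin{proposition}\label{prop:Aw}
There are subgroups $A_w \leq U$, for $w \in W$, such that $A_1 = 1$ and the following hold for all $r \in S$:
\begin{enumerate}[label=(\roman*)]
\item If $\ell(rw) > \ell(w)$, then $A_w$ is $r$-admissible.
\item If $\ell(rw) < \ell(w)$, then $A_w = r * A_{rw}$.
\end{enumerate}
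Moreover, if $w'$ is $I$-minimal, then $A_{w'}$ is $I$-admissible and
\begin{equation}\label{eq:Avw}
A_{vw'} = v *_I A_{w'} \qquad \text{for all } v \in W_I .
\end{equation}
\end{proposition}
\begin{proof}
We use induction on the length; the group $A_1 = 1$ satisfies (i). Let $n \geq 1$, and suppose that the groups have been defined and satisfy (i) and (ii) in lengths less than $n$. If $w'$ is $I$-minimal and $\ell(w') < n$, then $A_{w'}$ is $I$-admissible by Lemma \ref{lem:admissible}. Applying (ii) and Lemma \ref{lem:cosets} along a reduced word for $v$, we see that \eqref{eq:Avw} holds whenever $\ell(vw') < n$. So it only remains to define $A_w$ and to prove (i) and (ii) for $\ell(w) = n$.

Choose $s \in S$ with $\ell(sw) < n$ and put $A_w := s * A_{sw}$. This settles the case $r = s$. Let $r \neq s$ and $I := \{r,s\}$, and write $w = vw'$ with $v \in W_I$ and $w'$ $I$-minimal. Then $\ell(sv) < \ell(v)$, and Lemma \ref{lem:cosets}(b) gives
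\[ A_w = s * \big( (sv) *_I A_{w'} \big) = v *_I A_{w'} . \]
If $\ell(rw) > n$, then $\ell(rv) > \ell(v)$, and $A_w$ is $r$-admissible by the same lemma. If $\ell(rw) < n$, then $\ell(rv) < \ell(v)$, and the lemma gives $A_w = r * \big( (rv) *_I A_{w'} \big) = r * A_{rw}$.
\end{proof}

We now put
\[ \C := \bigsqcup_{w \in W} \C_w, \qquad \C_w := U/A_w, \]
and we let $z_w \in \C_w$ be the trivial coset.

\begin{theorem}\label{thm:action}
The group $G$ acts on $\C$ in such a way that, for all $s \in S$ and $w \in W$:
\begin{enumerate}[label=(\alph*)]
\item $H_s$ fixes $z_w$, and $n_s z_w = z_{sw}$;
\item $U_s$ stabilises $\C_w$;
\item $U_{-s}$ fixes $z_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w'$ be $I$-minimal. By Lemma \ref{lem:cosets}(a) and \eqref{eq:Avw} there is a unique $U$-equivariant bijection
\[ \theta_{I,w'} : X_I(A_{w'}) \longrightarrow \bigsqcup_{v \in W_I} \C_{vw'} \qquad \text{with } x_v \mapsto z_{vw'} . \]
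The sets on the right partition $\C$. So these bijections define an action of $P_I$ on $\C$ which extends the action of $U$.

Let $s \in I$, and let $w = vw'$ satisfy $\ell(sw) > \ell(w)$. Composing the injection $X_s(A_w) \to X_I(A_{w'})$ of Lemma \ref{lem:cosets}(b) with $\theta_{I,w'}$, we get a $U$-equivariant map which sends $x_1$ to $z_w$ and $x_s$ to $z_{sw}$. This map is therefore $\theta_{s,w}$. Hence the action of $P_s$ on $\C$ is the one induced by $P_s \to P_I$. In particular, the actions of the groups $G_I$ are compatible, and they define an action of $G$. Assertions (a)--(c) hold by the definition of $X_s(A_w)$.
\end{proof}

\section{Main results}

We keep Convention \ref{conv} and define the following subgroups of $G$:
\[ H := \langle H_s \mid s \in S \rangle, \qquad N := \langle H, n_s \mid s \in S \rangle, \qquad U_\epsilon := \langle U_{\epsilon s} \mid s \in S \rangle, \qquad B_\epsilon := HU_\epsilon . \]
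Calculating in $G_{\{s,t\}}$, we see that $H_t$ normalises $U_{\pm s}$, so $B_\epsilon$ is indeed a group. By (S5), the image of $H_{\{s,t\}}$ in $G$ is $\langle H_s, H_t \rangle$. This group is normalised by $n_s$ and contains $n_s^2$ and $(n_sn_t)^{m_{st}}$. Hence $H$ is normal in $N$, and $s \mapsto n_sH$ defines an epimorphism $W \to N/H$.

By Theorem \ref{thm:action}, an element of $N$ representing $w$ maps $z_1$ to $z_w$, while $B_+$ stabilises $\C_1$ and $B_-$ fixes $z_1$. It follows that
\begin{equation}\label{eq:weyl}
N/H \cong W, \qquad B_+ \cap N = B_- \cap N = H, \qquad B_+ s \cap B_- = \emptyset .
\end{equation}

\begin{lemma}\label{lem:two}
Let $s \in S$ and $w \in W$.
\begin{enumerate}[label=(\alph*)]
\item We have $B_\epsilon s B_\epsilon = B_\epsilon s U_{\epsilon s}$.
\item If $\ell(sw) > \ell(w)$, then $w^{-1}U_{\epsilon s}w \leq U_\epsilon$. If $\ell(sw) < \ell(w)$, then $w^{-1}U_{\epsilon s}w \leq U_{-\epsilon}$.
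\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V \leq G$ be generated by the groups $V^\epsilon_{\{s,t\},s}$ with $t \neq s$. It lies in $U_\epsilon$ by Lemma \ref{lem:amalgam}(a), is normalised by $G_s$, and contains $U_{\epsilon t}$ for all $t \neq s$. Hence $U_\epsilon = VU_{\epsilon s}$ and $n_sB_\epsilon = HVn_sU_{\epsilon s}$.

(b) We prove the first claim by induction on $\ell(w)$, the case $w = 1$ being clear. Choose $t$ with $\ell(tw) < \ell(w)$, put $I := \{s,t\}$, and write $w = vw'$ with $v \in W_I$ and $w'$ $I$-minimal. By (S4) we have $v^{-1}U_{\epsilon s}v \leq U_I^\epsilon = \langle U_{\epsilon s}, U_{\epsilon t} \rangle$. As $\ell(w') < \ell(w)$, the induction hypothesis applies to $w'$ and each of $s$ and $t$, and the first claim follows. The second is obtained by applying the first to $sw$ and $-\epsilon$.
\end{proof}

\begin{theorem}\label{thm:BN}
The triple $(B_+,B_-,N)$ is a twin BN-pair of $G$ with Weyl group $W$.
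\end{theorem}
\begin{proof}
By \eqref{eq:weyl} it remains to prove (TBN0) and (TBN1). Lemma \ref{lem:two} gives
\[ B_\epsilon s B_\epsilon w \subseteq
\begin{cases}
B_\epsilon sw B_\epsilon & \text{if } \ell(sw) > \ell(w), \\
B_\epsilon sw B_{-\epsilon} & \text{if } \ell(sw) < \ell(w).
\end{cases} \]
The second line implies (TBN1). The Bruhat decomposition of $G_s$ shows that $U_{-\epsilon s} \subseteq B_\epsilon \cup B_\epsilon s B_\epsilon$. So if $\ell(sw) < \ell(w)$, then Lemma \ref{lem:two}(a) and the first line, applied to $sw$, give
\[ sB_\epsilon w \subseteq B_\epsilon U_{-\epsilon s}\, sw \subseteq B_\epsilon sw \cup B_\epsilon s B_\epsilon sw \subseteq B_\epsilon sw B_\epsilon \cup B_\epsilon w B_\epsilon . \]
Since $n_sU_{\epsilon s}n_s^{-1} = U_{-\epsilon s}$, we have $G = \langle B_\epsilon, N \rangle$. Finally, $n_s$ lies in $\langle U_s, U_{-s} \rangle$ but not in $B_\epsilon$. Hence $U_{-\epsilon s} \not\leq B_\epsilon$, and so $sB_\epsilon s^{-1} \not\leq B_\epsilon$.
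\end{proof}

\begin{theorem}\label{thm:foundation}
Let $\Delta$ be the twin building of $(B_+,B_-,N)$. Then $\F \cong \F(\Delta,B_+)$.
\end{theorem}
\begin{proof}
For $J \in E(S)$ the homomorphism $G_J \to G$ maps $B_J^+ v B_J^+$ into $B_+vB_+$ for each $v \in W_J$. By Proposition \ref{prop:local}(a), the map
\[ \gamma_J : \Delta_J \longrightarrow R_J(B_+), \qquad gc \longmapsto gB_+ \quad (g \in G_J), \]
is therefore well defined and preserves the Weyl distance. Taking inverses in Lemma \ref{lem:two}(a) gives $B_+sB_+ = U_s s B_+$. So the image of $\gamma_J$ contains, with each of its chambers, the $s$-panel of that chamber for all $s \in J$. Thus $\gamma_J$ is an isomorphism. On $\P_s$ it is given by $gc \mapsto gB_+$ with $g \in G_s$, which does not depend on $J$. Hence the $\gamma_J$ form an isomorphism of foundations.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem A holds.
\end{corollary}
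\begin{proof}
If all irreducible residues of rank $3$ are integrable, then $\F$ is integrable by Theorem \ref{thm:foundation}. Conversely, let $\F \cong \F(\Delta,c)$ for a twin building $\Delta$, let $c'$ be a chamber opposite $c$, and let $K \subseteq S$. The residues $R_K(c)$ and $R_K(c')$, with the restricted codistance, form a twin building of type $K$, and its foundation at $c$ is isomorphic to $\F_K$.
\end{proof}

\end{document}
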